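\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\cD}{{\cal D}}\newcommand{\cN}{{\cal N}}\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}\newcommand{\cE}{{\cal E}}\newcommand{\cM}{{\cal M}}
\newcommand{\cP}{{\cal P}}\newcommand{\cT}{{\cal T}}\newcommand{\cG}{{\cal G}}
\newcommand{\cY}{{\cal Y}}\newcommand{\Lie}{{\cal L}}

\title{The complete family of Lorentz invariant linear boundary conditions for asymptotically flat general relativity in terms of Ashtekar's variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ever since Lorentz generators were defined for asymptotically flat gravity, first in the ADM and then in Ashtekar's variables, it has been open to what extent the underlying parity conditions are necessary. We settle this for all linear conditions on the leading terms of the fields. Suppose that such a condition is Lorentz invariant, allows non-zero energy, and makes either the symplectic form or the angular momentum converge. Then, modulo supertranslations, it is contained in a member of an explicit family whose parameter space is a cylinder. The known parity conditions occupy two points of this cylinder. Other members contain complete vacuum data that obey neither parity condition in any chart. For every member and every Immirzi parameter we construct a phase space of connections and triads, with the unmodified symplectic form, on which the Poincar\'e and supertranslation generators are finite and differentiable and satisfy the BMS algebra.
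\end{abstract}

\section{Introduction}

The symplectic form and the Lorentz generators of an asymptotically flat gravitational field diverge logarithmically unless the $1/r$ fall-off is supplemented by further conditions. Regge and Teitelboim \cite{RT} and Beig and \'O Murchadha \cite{BO} used parity conditions for this purpose. Thiemann \cite{T} carried them over to Ashtekar's variables and obtained the ten Poincar\'e generators. Campiglia \cite{C} extended this to any Immirzi parameter and found a polynomial rotation generator.

Henneaux and Troessaert then gave two sets of conditions under which supertranslations have non-zero charges. The first \cite{HT1} reverses the parity of part of the data, a possibility noticed in \cite{CD}. The second \cite{HT2} twists the conditions of \cite{RT} by a diffeomorphism, and was enlarged by logarithmic supertranslations in \cite{FHT}. For connection variables, the conditions of \cite{B} give supertranslation generators but divergent Lorentz generators. In \cite{BL} the BMS algebra is obtained in the covariant phase space of the Holst action, again with parity conditions. Parity can be dropped if one renormalizes the symplectic form \cite{CD,G}.

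Each of these works proposes boundary conditions and then checks them. As far as we know, it has not been determined which conditions are {\em possible} with the unmodified symplectic form. We determine them here and construct the generators for all of them.

In section 2 we solve the constraints at leading order, without any parity assumption. Modulo supertranslations the data consist of an electric and a magnetic pair of functions on the sphere. We compute the action of boosts on them.

Section 3 contains the main result. A Lorentz invariant linear boundary condition with non-zero energy and convergent symplectic form must impose the usual parity on the electric pair, up to one real parameter $c$. {\em The magnetic pair need not have any parity.} It either vanishes or lies in one of a circle of subspaces, labelled by an angle $\theta$ modulo $\pi$. The conditions of \cite{RT,T,C,HT2} have $(c,\theta)=(0,0)$ and those of \cite{HT1} have $(0,\pi/2)$. We also construct exact solutions of the constraints for every $\theta$.

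In section 4 we pass to connection variables. The $1/r$ part of the internal frame can be chosen so that the transformation is exactly canonical.

In section 5 we obtain finite and differentiable generators for all $(c,\theta)$. The usual argument that divergent integrands are odd is not available, and finiteness is instead deduced from differentiability. In the self-dual case the generators can be taken polynomial.

Section 6 verifies that they are Dirac observables and obey the BMS algebra.

Our analysis concerns spatial infinity only. Regularity at null infinity, which motivated \cite{HT2}, is an additional requirement that we do not impose.

We set $16\pi G=1$ and fix $0<\epsilon<1$. The slice consists of a compact set and one end. A term $O(r^{-s})$ is smooth with $j$-th derivatives $O(r^{-s-j})$. Volume integrals are taken over $r<R$, with $R\to\infty$ at the end. The indices $r,A$ refer to the euclidean orthonormal polar frame. The unit sphere has metric $g_{AB}$, derivative $D_A$ and laplacian $\Delta$, and $\oint$ without a measure is the integral over it. We write $(*X)_A=\epsilon_{AB}X^B$, acting on the first index of a tensor. The spherical harmonics of degree $\ell$ form the space $\cY_\ell$, and $\phi_\ell$ is the component of $\phi$ in it.

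\section{Geometrodynamics at leading order}

Let the metric and the extrinsic curvature behave as
\begin{equation}\label{fall}
q_{ab}=\delta_{ab}+\frac{h_{ab}}{r}+O(r^{-1-\epsilon}),\qquad
K_{ab}=\frac{\kappa_{ab}}{r^2}+O(r^{-2-\epsilon}),
\end{equation}
with $h,\kappa$ smooth functions of the angles. The momentum $p^{ab}=\sqrt q\,(K^{ab}-Kq^{ab})$ has the leading coefficient $\pi_{ab}=\kappa_{ab}-\kappa_{cc}\delta_{ab}$. The constraints are
\begin{equation}
C=\sqrt q\,(K_{ab}K^{ab}-K^2-{}^{(3)}\!R),\qquad C_a=-2\nabla_bp^b_a .
\end{equation}
Let $\cD$ be the linear space of those $z=(h,\kappa)$ for which the $r^{-3}$ terms of $C$ and $C_a$ vanish. Every solution of the constraints has its leading data in $\cD$.

Consider a deformation with lapse $rb+n$ and shift $\vec Y+\vec w$. Here $b\in\cY_1$ describes a boost, $\vec Y$ is a rotation field with components $rY^A$, and $n,w^a$ are functions of the angles. The field $\vec Y$ rotates the data. The remaining terms of the ADM equations give
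\begin{equation}\label{def}
\begin{split}
\delta(h_{ab}/r)&=2b\,\kappa_{ab}/r+2\partial_{(a}w_{b)},\\
\delta(\kappa_{ab}/r^2)&=\partial_a\partial_bn-\Gamma^c_{ab}\,\partial_c(rb)-rb\,R_{ab},
\end{split}
\end{equation}
where $\Gamma^c_{ab}$ and $R_{ab}$ are linearized in $h/r$. This preserves $\cD$, because deformations transform the constraints into each other.

The right hand sides with $b=0$ form a subspace $\cN\subset\cD$, the data produced by general supertranslations. Their components are
\begin{equation}\label{null}
\begin{aligned}
h_{rr}&=0,& h_{rA}&=D_Aw_r-w_A,& h_{AB}&=2D_{(A}w_{B)}+2w_rg_{AB},\\
\kappa_{rr}&=0,&\kappa_{rA}&=-D_An,&\kappa_{AB}&=D_AD_Bn .
\end{aligned}
\end{equation}
Boosts preserve $\cN$. Indeed, by \eqref{def} they send the element with parameters $(n,w_a)$ to the one with parameters $(-w^c\partial_c(rb),\ rb\,\partial_an-n\,\partial_a(rb))$.

By adding an element of $\cN$ we can arrange $h_{rA}=0$. Following \cite{HT1} up to normalization, we then write
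\begin{equation}\label{par}
\begin{aligned}
h_{rr}&=2\sigma,& h_{rA}&=0,& h_{AB}&=k_{AB}-2\sigma g_{AB},\\
\kappa_{rr}&=\alpha,&\kappa_{rA}&=v_A,&\kappa_{AB}&=y_{AB}-\alpha g_{AB},
\end{aligned}
\end{equation}
and denote the traces by $k$ and $y$. Then $\pi_{rr}=2\alpha-y$, $\pi_{rA}=v_A$ and $\pi_{AB}=y_{AB}-yg_{AB}$. The coordinate spheres have the second fundamental form
\begin{equation}\label{sff}
\Theta^A_B=\frac{\delta^A_B}{r}-\frac{k^A_B}{2r^2}+O(r^{-2-\epsilon}).
\end{equation}
Put $Z_A[t]=D^Bt_{AB}-D_At^B_B$. The Gauss--Codazzi equations give, to leading order,
\begin{equation}\label{ric}
r^3\,{}^{(3)}\!R=D^AZ_A[k],\quad r^3R_{rr}=-(\Delta+2)\sigma,\quad r^3R_{rA}=-\tfrac12Z_A[k].
\end{equation}
Together with $\partial_b(\pi_{ab}/r^2)=0$, the equations defining $\cD$ therefore read
\begin{equation}\label{lc}
D^AZ_A[k]=0,\qquad Z_A[y]=-v_A,\qquad y=-D^Av_A .
\end{equation}

Let us solve them. Write $\cT\phi=(D_AD_B-\frac12g_{AB}\Delta)\phi$. Its divergence is $\frac12D(\Delta+2)\phi$, whence
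\begin{equation}\label{TT}
\oint\cT\phi\cdot\cT\phi'=\tfrac12\oint\phi\,\Delta(\Delta+2)\phi',\qquad \oint\cT\phi\cdot*\cT\phi'=0 .
\end{equation}
Every symmetric tensor on the sphere has the form $t=(DD+g)U+*\cT M+\psi g$, where $U_1=0$ and $M$ contains only degrees $\ell\ge2$. For such a tensor $Z[t]=\frac12*D(\Delta+2)M-D\psi$.

For $t=k$, the first equation in \eqref{lc} makes $\psi$ a constant, which we absorb into $U$. For $t=y$, the other two equations give $(\Delta+2)(U+\psi)=0$. The general solution is thus
\begin{equation}\label{sol}
\begin{gathered}
k_{AB}=(D_AD_B+g_{AB})U+(*\cT M)_{AB},\qquad y_{AB}=D_AD_BV+(*\cT M')_{AB},\\
v=-DV-\tfrac12*D(\Delta+2)M',
\end{gathered}
\end{equation}
with $\sigma$ and $\alpha$ arbitrary. By \eqref{null}, the $U$ and $V$ terms are exactly the elements of $\cN$ that respect $h_{rA}=0$. Hence $\cD/\cN$ has the coordinates
\begin{equation}\label{inv}
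\sigma,\qquad\alpha,\qquad\beta:=\tfrac12\Delta M',\qquad\eta:=-\tfrac14(\Delta+2)M .
\end{equation}
They are arbitrary smooth functions, except that $\beta$ and $\eta$ contain only degrees $\ell\ge2$.

We call $(\sigma,\alpha)$ the electric and $(\beta,\eta)$ the magnetic pair. They correspond to Cauchy data for the potentials of the asymptotic Weyl tensor in \cite{AH,BS}. The ADM energy is $4\oint\sigma$ (see section 5). The magnetic pair can be read off from the curvature. With $B_{ab}=\epsilon_a{}^{cd}\nabla_cK_{db}$ we have, to leading order,
\begin{equation}\label{curv}
r^3B_{rr}=\epsilon^{AB}D_Av_B=(\Delta+2)\beta,\qquad r^3R_{rA}=(*D\eta)_A .
\end{equation}

Next we compute the pairing $\langle z_1,z_2\rangle=\oint\pi_1^{ab}h_{2\,ab}$ on $\cD$. If either argument lies in $\cN$, the linearized constraints turn $\pi_1\cdot h_2/r^3$ into the divergence of a vector field homogeneous of degree $-2$. Its integral over a shell vanishes, and so does the pairing. We may therefore use \eqref{par} with $U=V=0$, and \eqref{TT} gives $\langle z_1,z_2\rangle=4\oint(\alpha_1\sigma_2-\beta_1\eta_2)$. Consequently
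\begin{align}
\int_{r<R}(\delta_1p\cdot\delta_2q-\delta_2p\cdot\delta_1q)&=\omega(\delta_1z,\delta_2z)\ln R+\mbox{convergent},\label{log1}\\
\int_{r<R}p^{ab}\Lie_{\vec Y}q_{ab}&=\tfrac12\,\omega(z,\Lie_{\vec Y}z)\ln R+\mbox{convergent},\label{log2}
\end{align}
where
\begin{equation}\label{om}
\omega(z_1,z_2)=4\oint(\alpha_1\sigma_2-\alpha_2\sigma_1+\eta_1\beta_2-\eta_2\beta_1).
\end{equation}
The left side of \eqref{log2} is the rotation generator. On the constraint surface it is the angular momentum integral at radius $R$. Quadratic obstructions of this kind are known from Beig's integrability conditions, see \cite{CDV}.

It remains to find the action of boosts on \eqref{inv}. We keep $h_{rA}=0$ by choosing $w_A=2bv_A+D_Aw_r$. The gradient of $rb$ has the components $(b,D_Ab)$, and
\[
r^2\Gamma^r_{rr}=-\sigma,\quad r^2\Gamma^A_{rr}=-D^A\sigma,\quad r^2\Gamma^r_{rA}=D_A\sigma,\quad r^2\Gamma^B_{rA}=-\tfrac12h^B_A .
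\]
With $L_b\phi:=D^A(bD_A\phi)+3b\phi$, equations \eqref{def} and \eqref{ric} give
\begin{align}
\delta\sigma&=b\alpha,\qquad\delta\alpha=L_b\sigma,\label{de}\\
\delta k_{AB}&=2by_{AB}+4D_{(A}(bv_{B)})+2(D_AD_B+g_{AB})w_r,\label{dk}\\
\delta v_A&=-D_A(n+b\sigma)+\tfrac12k_{AB}D^Bb+\tfrac12bZ_A[k],\label{dv}
\end{align}
in agreement with \cite{HT1}. We have $\epsilon^{AB}D_Ak_{BC}=(*Z[k])_C=2D_C\eta$ and $D_AD_Bb=-bg_{AB}$. The curl of \eqref{dv} is therefore
\[
(\Delta+2)\delta\beta=2Db\cdot D\eta+b\Delta\eta=(\Delta+2)(b\eta).
\]

To obtain $\delta\eta$, let $\phi,\phi'$ be eigenfunctions of $-\Delta$ with eigenvalues $\lambda,\lambda'$, and put $m=(\lambda+\lambda')/2$. Integrating $\Delta(\phi\phi')$ and the Bochner formula for $\Delta(D\phi\cdot D\phi')$ against $b$ yields
\[
\oint b\,D\phi\cdot D\phi'=(m-1)\oint b\phi\phi',\qquad
\oint b\,DD\phi\cdot DD\phi'=(m-1)(m-2)\oint b\phi\phi' .
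\]
These integrals vanish unless the two degrees are $\ell$ and $\ell+1$ for some $\ell$. In that case $m=(\ell+1)^2$, $\lambda\lambda'=m(m-1)$ and $(\lambda-2)(\lambda'-2)=(m-1)(m-4)$. In particular
\begin{equation}\label{Lb}
\oint\phi'L_b\phi=-d_\ell\oint b\phi\phi',\qquad d_\ell:=m-4=(\ell-1)(\ell+3).
\end{equation}
Now contract \eqref{dk} with $*\cT\phi$. We may take $V=0$, since $\cN$ is invariant, and $M'$ an eigenfunction. Then
\begin{align*}
-2\oint\delta\eta\,\Delta\phi
&=2\oint b\,\cT M'\cdot\cT\phi+\oint b\,D(\Delta+2)M'\cdot D(\Delta+2)\phi\\
&=\big[2(m-1)(m-2)-m(m-1)+(m-1)^2(m-4)\big]\oint bM'\phi\\
&=d_\ell\,\lambda\lambda'\oint bM'\phi=2d_\ell\oint b\beta\,\Delta\phi .
\end{align*}
Hence, with $\Pi$ the projection onto degrees $\ell\ge2$,
\begin{equation}\label{dm}
\delta\beta=\Pi(b\eta),\qquad\delta\eta=\Pi L_b\beta .
\end{equation}
Apart from this projection, the magnetic pair transforms like the electric one.

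\section{The admissible boundary conditions}

By a {\em linear boundary condition} we mean a linear space of allowed leading data. Only its intersection $\cS$ with $\cD$ is seen by solutions of the constraints, so we work with $\cS$. We call $\cS$ {\em Lorentz invariant} if finite rotations preserve it and if, for every $z\in\cS$ and every $b$, the variation \eqref{def} lies in $\cS$ for some $(n,w)$. The choice of $(n,w)$ may depend on $z$ in any way. We assume that the energy does not vanish identically on $\cS$.

Let $\cV$ be the $C^\infty$ closure of the image of $\cS$ in $\cD/\cN$. Being closed and rotation invariant, $\cV$ contains the harmonic components of its elements. By Schur's lemma its part of degree $\ell$ is $\cY_\ell\otimes\cV_\ell$. Here $\cV_\ell$ is a subspace of the plane $(\sigma,\alpha)$ for $\ell\le1$, and of the four-dimensional space $(\sigma,\alpha;\beta,\eta)$ for $\ell\ge2$. The form $\omega$ vanishes on $\cS$ exactly when each $\cV_\ell$ is isotropic for the standard symplectic form displayed in \eqref{om}.

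The components of the products $b\phi$, with $b\in\cY_1$ and $\phi\in\cY_\ell$, span $\cY_{\ell\pm1}$. By \eqref{de}, \eqref{Lb} and \eqref{dm}, boost invariance of $\cV$ is thus equivalent to
\begin{equation}\label{tau}
\tau_\ell\cV_\ell\subset\cV_{\ell+1},\qquad\tau_\ell\cV_{\ell+1}\subset\cV_\ell,\qquad\tau_\ell(x,x'):=(x',-d_\ell x).
\end{equation}
The map $\tau_\ell$ acts on each pair separately, and magnetic components are discarded in degree one. Note that $d_0=-3$, $d_1=0$, and $d_\ell>0$ for $\ell\ge2$.

First we compare the two divergences. If $\omega$ vanishes on $\cV$, then \eqref{log2} converges. Conversely, suppose that \eqref{log2} converges for all $z\in\cS$ and all $\vec Y$. The form $\omega(z,\Lie_{\vec Y}z')$ is symmetric in $z,z'$, so it vanishes on $\cV$ by polarization. The vectors $\Lie_{\vec Y}z'$ span the part of each degree $\ell\ge1$, so these $\cV_\ell$ are isotropic. Since $\tau_0$ is invertible, $\dim\cV_0\le\dim\cV_1\le1$. Thus $\cV_0$ is isotropic as well.

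Assume then that all $\cV_\ell$ are isotropic. The energy is not identically zero, so $\cV_0$ is spanned by $(1,c)$ for some real $c$. By \eqref{tau}, $\cV_1$ is spanned by $(c,3)$ and $\cV_2$ contains $(1,0;0,0)$. Inductively, for $\ell\ge2$ the space $\cV_\ell$ contains the line through $(1,0;0,0)$ if $\ell$ is even and through $(0,1;0,0)$ if $\ell$ is odd. So $\cV$ contains the space $\cE_c$ of electric pairs with
\begin{equation}\label{Ec}
\alpha_0=c\,\sigma_0,\quad3\sigma_1=c\,\alpha_1,\quad\alpha_2=\alpha_4=\dots=0,\quad\sigma_3=\sigma_5=\dots=0 .
\end{equation}

For $\ell\ge2$, the symplectic complement of the electric line just found is the sum of that line and the magnetic plane. Hence $\cV_\ell$ is the sum of that line and a subspace $\mu_\ell$ of the magnetic plane, of dimension at most one. The maps $\tau_\ell$ are invertible for $\ell\ge2$, so \eqref{tau} gives $\mu_{\ell+1}=\tau_\ell\mu_\ell$. Everything is therefore determined by $\mu_2$, which is either zero or the line through some $(\cos\theta,\sin\theta)$.

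Define positive numbers by $\nu_2=1$ and $\nu_\ell\nu_{\ell+1}=d_\ell$. If $\mu_2\ne0$, then $\mu_\ell$ is spanned by $(\cos\theta,\nu_\ell\sin\theta)$ for even $\ell$ and by $(\sin\theta,-\nu_\ell\cos\theta)$ for odd $\ell$. This is the space $\cM_\theta$ of magnetic pairs with
\begin{equation}\label{Mt}
\begin{aligned}
\cos\theta\;\eta_\ell&=\nu_\ell\sin\theta\;\beta_\ell&&(\ell=2,4,\dots),\\
\sin\theta\;\eta_\ell&=-\nu_\ell\cos\theta\;\beta_\ell&&(\ell=3,5,\dots).
\end{aligned}
\end{equation}

Conversely, $\cE_c$ and $\cM_\theta$ consist of one line in each degree, so $\omega$ vanishes on their sum. They satisfy the first inclusion in \eqref{tau} by construction, and the second because $\tau_\ell^2=-d_\ell$. We have proved:

\begin{theorem}\label{one}
Let $\cS$ be a Lorentz invariant linear boundary condition on which the energy is not identically zero. The following are equivalent:
\begin{itemize}
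\item[(a)] the symplectic form converges on $\cS$;
\item[(b)] the three rotation generators converge on $\cS$;
\item[(c)] $\cV=\cE_c$ or $\cV=\cE_c\oplus\cM_\theta$, for some $c\in\mathbb R$ and $\theta\in\mathbb R/\pi\mathbb Z$.
\end{itemize}
All the spaces in (c) occur. The maximal ones form the cylinder $\mathbb R\times\mathbb R/\pi\mathbb Z$.
\end{theorem}

Let us locate the known conditions. If $h$ is even and $\kappa$ is odd, then $\sigma,\beta$ are even and $\alpha,\eta$ are odd. This is $\cE_0\oplus\cM_0$. The twist of \cite{HT2} only adds elements of $\cN$. The conditions of \cite{HT1} reverse the parities of $k_{AB}$ and $y_{AB}$, which gives $\cE_0\oplus\cM_{\pi/2}$. The spaces $\cE_c$ have vanishing magnetic part, as required in \cite{AH}.

Time reversal, $\kappa\to-\kappa$, maps $(c,\theta)$ to $(-c,-\theta)$. So {\em the two known parity conditions are precisely the maximal conditions that are invariant under time reversal.}

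The parameter $c$ corresponds to a logarithmic translation proportional to the four-momentum. Frames related in this way are used in \cite{BC}. For example, the Schwarzschild slice $t=-c\,\sigma_0\ln r$ lies in $\cE_c$, and the Kerr--Schild slices have $c=\pm2$. The circle $\cM_\theta$ is a real analogue of the family of de Sitter invariant vacua \cite{A}. Unlike $c$, the angle $\theta$ is visible in the curvature.

We now show that every $\theta$ occurs for solutions of the full constraints, using the conformal method \cite{CIY}. Take any functions \eqref{inv} containing only degrees $\ell\ge2$. Choose $U=0$ and $\Delta V=\alpha$ in \eqref{sol}, so that $\kappa$ is trace free. Let $\zeta$ be a cut-off function that vanishes near the origin and equals one for large $r$. On $\mathbb R^3$ put $\hat q=\delta+t\zeta h/r$, and let $\hat K$ be the $\hat q$-trace-free part of $t\zeta\kappa/r^2$. Because $z\in\cD$, the scalar curvature $\hat R$ and the divergence of $\hat K$ are $O(r^{-4})$. With $\mathbb L$ the conformal Killing operator of $\hat q$, we must solve
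\begin{equation}
\mbox{div}_{\hat q}(\hat K+\mathbb LX)=0,\qquad
8\Delta_{\hat q}\varphi=\hat R\varphi-|\hat K+\mathbb LX|^2\varphi^{-7}.
\end{equation}

At $t=0$ the solution is $X=0$, $\varphi=1$, and the linearization consists of the flat vector and scalar laplacians. Their Green functions are homogeneous of degree $-1$, and they are isomorphisms between the weighted H\"older spaces $C^{2,1/2}_{-\epsilon}$ and $C^{0,1/2}_{-2-\epsilon}$. The implicit function theorem gives a solution with $\varphi>0$ for small $t>0$. Interior elliptic estimates on annuli control all higher derivatives.

Move the non-flat terms to the right hand side, first in the equation for $X$ and then in that for $\varphi$. The sources are $O(r^{-3-\epsilon})$. Hence $X$ and $\varphi-1$ equal their Green function terms up to $O(r^{-1-\epsilon})$. These terms depend equivariantly on one vector and one scalar, so among the functions \eqref{inv} they change only $\alpha_1$ and $\sigma_0$. The data $q=\varphi^4\hat q$, $K=\varphi^{-2}(\hat K+\mathbb LX)$ solve the constraints. Rescaling lengths by $1/t$ removes the factor $t$ from their leading terms.

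Two asymptotically flat charts differ by an orthogonal map, up to terms $o(r)$ with derivatives $o(1)$ \cite{Ba}. By \eqref{curv}, the pair $(\beta,\eta)$ is then independent of the chart up to the action of $O(3)$. If $\sin\theta\cos\theta\ne0$, a non-zero element of $\cM_\theta$ has both $\beta_\ell\neq0$ and $\eta_\ell\ne0$ for some $\ell$. Both parity conditions forbid this. Thus:

\begin{theorem}\label{two}
Every element of $\cE_0\oplus\cM_\theta$ is attained, apart from its energy-momentum components $\sigma_0,\alpha_1$, by complete smooth vacuum data on $\mathbb R^3$. If $\theta\ne0,\pi/2$ and the magnetic pair is non-zero, there is no asymptotically flat chart in which these data obey the conditions of \cite{RT}, \cite{HT1} or \cite{HT2}.
\end{theorem}

\section{Connection dynamics with the general boundary conditions}

Let $E^a_i=\det(e)\,e^a_i$ and $A_a^i=\Gamma_a^i+\gamma K_a^i$, with real Immirzi parameter $\gamma\ne0$. The case $\gamma=\pm i$ is treated at the end of section 5. We assume
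\begin{equation}\label{fall2}
e_a^i=\delta_a^i+\frac{f_{ai}}{r}+O(r^{-1-\epsilon}),\qquad K_a^i=\frac{\kappa_{ai}}{r^2}+O(r^{-2-\epsilon}),
\end{equation}
and identify internal and spatial indices of the coefficients by means of $\delta_a^i$. Then $h_{ab}=2f_{(ab)}$. We take $\kappa$ symmetric, which says that the Gauss constraint $\cG_i=\gamma\epsilon_{ijk}K_a^jE^a_k$ is $O(r^{-2-\epsilon})$.

Off the Gauss surface we put $K_{ab}=K_a^ie_b^i$. We define $p^{ab}$, $C$ and $C_a$ from its symmetric part and set $J^{ab}=\sqrt q\,K^{[ab]}$. Then $-2K_a^i\delta E^a_i=p^{ab}\delta q_{ab}+2J^{ab}e_a^i\delta e_b^i$, so
\begin{equation}\label{Om0}
\begin{split}
\Omega_0&:=2\int\delta E^a_i\wedge\delta K_a^i\\
&=\int\big(\delta p^{ab}\wedge\delta q_{ab}+2\,\delta J^{ab}\wedge e_a^i\delta e_b^i+2J^{ab}\delta e_a^i\wedge\delta e_b^i\big).
\end{split}
\end{equation}
The identity $E^a_i\delta\Gamma_a^i=\frac12\partial_a(\epsilon^{abc}e_b^i\delta e_c^i)$ of \cite{T} gives for Ashtekar's symplectic form
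\begin{equation}\label{Om}
\Omega:=\frac2\gamma\int\delta E^a_i\wedge\delta A_a^i=\Omega_0+\frac1\gamma\oint\epsilon^{AB}\delta f_{Ai}\wedge\delta f_{Bi}.
\end{equation}
The surface term is finite and the terms containing $J$ converge. So the divergence of $\Omega$ is again \eqref{log1}, and theorem \ref{one} holds for connection variables whatever the antisymmetric part of $f$ is.

We use this antisymmetric part to remove the surface term. For a symmetric tensor $t$ on the sphere with trace-free part $\cT U+*\cT M$, where $U,M$ contain only degrees $\ell\ge2$, define
\begin{equation}
\chi[t]:=DU+\tfrac18*D(\Delta+2)M .
\end{equation}
This operator commutes with rotations. It acts on harmonics by factors of polynomial growth, so it and its transpose are continuous on smooth fields. We impose
\begin{equation}\label{frame}
f_{rr}=\sigma,\qquad f_{AB}=\tfrac12h_{AB},\qquad f_{Ar}=-f_{rA}=\chi_A[k]=(DU-\tfrac12*D\eta)_A .
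\end{equation}
The trace of $h_{AB}$ does not contribute to the surface term. For two variations, labelled 1 and 2, equation \eqref{TT} gives
\[
\tfrac14\oint h_1^{AB}(*h_2)_{AB}=\tfrac12\oint(U_1\Delta\eta_2-U_2\Delta\eta_1)=-\oint\chi_1\cdot*\chi_2 .
\]
Hence $\oint\epsilon^{AB}f_{1\,Ai}f_{2\,Bi}=0$, and $\Omega=\Omega_0$.

Now fix any of the spaces $\cV$ of theorem \ref{one}. The phase space $\cP_\cV$ consists of all fields \eqref{fall2} with $\det e>0$ such that $(h,\kappa)\in\cD$, equation \eqref{frame} holds, and $(\sigma,\alpha,\beta,\eta)\in\cV$. These conditions are linear in the leading coefficients of $(A,E)$, and also in those of $(K,E)$. On $\cP_\cV$ the form $\Omega$ converges. No solution with leading data in $\cV$ is lost, since \eqref{frame} can be reached by a diffeomorphism and an internal rotation.

We call $H$ differentiable if $\delta H=\Omega(\delta,X_H)$ for all tangent vectors $\delta$, with $X_H$ itself tangent to $\cP_\cV$. Two local facts follow from \eqref{Om0}. First, $\frac2\gamma\int\Lambda^i\cG_i$ generates $\delta e_a=\Lambda\times e_a$ and $\delta K_a=\Lambda\times K_a$. It is algebraic in $(K,E)$ and so produces no boundary term. Second, a variation $\int(\dot q\cdot\delta p-\dot p\cdot\delta q)$ corresponds to the vector field
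\begin{equation}\label{lift}
\delta e_a^i=\tfrac12\dot q_{ab}e^b_i,\qquad\delta p=\dot p+O(J\dot q),\qquad\delta J=O(J\dot q),
\end{equation}
where $O(J\dot q)$ denotes algebraic terms bilinear in $J$ and $\dot q$.

\section{The Poincar\'e and supertranslation generators}

Let $\xi=(b,Y,T,W)$, where $T$ and $W$ are arbitrary smooth functions on the sphere. We extend $\sigma,k_{AB},\alpha,v_A,y_{AB}$ to finite $r$ by inserting $r(q-\delta)$ for $h$ and $r^2p$ for $\pi$ in their definitions. They are then affine functions of $(q,p)$ and differ from their limits by $O(r^{-\epsilon})$. For large $r$ we take the multipliers
\begin{equation}\label{mult}
\begin{gathered}
N=rb+T-b(\sigma+\tfrac12k),\qquad N^r=W,\qquad N^A=rY^A+D^AW+2bv^A,\\
\Lambda^r=0,\qquad\Lambda^A=\frac1r(*\chi[\dot k])^A,
\end{gathered}
\end{equation}
and we cut them off in the interior. Here $\dot k_{AB}$ is $\Lie_Yk_{AB}$ plus the right side of \eqref{dk} with $w_r=W$. The lapse and shift have the asymptotic form found in \cite{HT1}. One may add arbitrary field independent terms, of order $O(r^{-\epsilon})$ to $N,N^a$ and $O(r^{-1-\epsilon})$ to $\Lambda$.

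Let $s_{AB}$, $da$, $u^a$ and $\Theta$ be the metric, area element, unit normal and mean curvature that $q$ induces on the sphere $r=R$. Our candidate for the generator is $H[\xi]=\lim_{R\to\infty}H_R$, where
\begin{align}
H_R={}&\int_{r<R}\Big(NC+N^aC_a+\frac2\gamma\Lambda^i\cG_i\Big)+Q_R,\label{H}\\
Q_R={}&2\oint_{r=R}dS_a\,p^a_b\vec Y^b-2\oint_{r=R}da\;rb\Big(\Theta-\frac2r\Big)+4\oint(T\sigma+W\alpha)\nonumber\\
&+\oint b\,\big(2v_Av^A-\sigma k-\tfrac14k^2+\tfrac14k_{AB}k^{AB}\big).\label{Q}
\end{align}

We begin with the boundary terms; this step parallels \cite{HT1}. Varying the volume integral at fixed multipliers gives the ADM equations and the standard boundary terms $-{\cal B}_N-{\cal B}_{\vec N}$ of \cite{RT}. After a $2+1$ split they read
\begin{align*}
{\cal B}_N&=\oint_{r=R}da\,\big[-2N\delta\Theta-N\Theta^{AB}\delta s_{AB}+(u^a\partial_aN)s^{AB}\delta s_{AB}\big],\\
{\cal B}_{\vec N}&=\oint_{r=R}dS_a\,\big[2N^b\delta p^a_b-N^ap^{bc}\delta q_{bc}\big].
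\end{align*}
We evaluate them up to errors $O(R^{-\epsilon})$, for each part of \eqref{mult} in turn.

Case 1) rotation. The field $\vec Y$ is tangent to the sphere, so ${\cal B}_{\vec Y}$ is exactly the variation of the first term of \eqref{Q}.

Case 2) bounded part of the shift. By the last equation in \eqref{lc} we get
\[
2\oint\big[W\delta(2\alpha-y)+(D^AW+2bv^A)\delta v_A\big]=\delta\oint(4W\alpha+2bv_Av^A).
\]

Case 3) bounded part $n=T-b(\sigma+\frac12k)$ of the lapse. Here $u^a\partial_an=O(r^{-1-\epsilon})$, and \eqref{sff} gives
\[
\oint n\,[\delta k-(\delta k-4\delta\sigma)]=4\oint n\,\delta\sigma .
\]

Case 4) the lapse $rb$. We first write
\[
{\cal B}_{rb}=-2\delta\oint_{r=R}da\,rb\,\Theta+\oint_{r=R}da\,P^{AB}\delta s_{AB},
\]
where $P^A_B=rb(\Theta\delta^A_B-\Theta^A_B)+u^a\partial_a(rb)\,\delta^A_B$. Since $h_{rA}=0$, we have $u^a\partial_a(rb)=b(1-\sigma/r)+O(r^{-1-\epsilon})$. Therefore
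\[
P^A_B=2b\,\delta^A_B-\frac br\big[(\sigma+\tfrac12k)\delta^A_B-\tfrac12k^A_B\big]+O(r^{-1-\epsilon}).
\]
This multiplies $da\,s^{-1}\delta s$, which is $O(r)$. The first term gives exactly $4\delta\oint da\,b$. The second gives
\[
-\oint b\,\big[(\sigma+\tfrac12k)(\delta k-4\delta\sigma)-\tfrac12k^{AB}\delta k_{AB}+k\,\delta\sigma\big].
\]
Added to case 3, this becomes $\delta\oint[4T\sigma-b(\sigma k+\frac14k^2-\frac14k_{AB}k^{AB})]$.

Altogether ${\cal B}_N+{\cal B}_{\vec N}=\delta Q_R+O(R^{-\epsilon})$. No parity was used.

Next we vary the multipliers. Schematically $\delta N\sim r\delta q$, $\delta N^a\sim r^2\delta p$ and $\delta\Lambda\sim\delta q+r\delta p$. The operators involved act within each sphere, so transposing them onto the constraints produces no boundary term. On $\cP_\cV$ we have $C,C_a=O(r^{-3-\epsilon})$ and $\cG=O(r^{-2-\epsilon})$. These terms therefore add only $O(r^{-1-\epsilon})$ to $\dot q$ and $O(r^{-2-\epsilon})$ to $\dot p$. We arrive at
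\begin{equation}\label{var}
\delta H_R=\Omega_{0,R}(\delta,X_\xi)+O(R^{-\epsilon}),
\end{equation}
where $\Omega_{0,R}$ is \eqref{Om0} integrated over $r<R$, and $X_\xi$ does not depend on $R$.

Let us check that $X_\xi$ is tangent to $\cP_\cV$. We have $\dot q=O(1/r)$ even for rotations and boosts, so by \eqref{lift} the asymptotic triad is fixed. The $J$ terms in \eqref{lift} are subleading. Thus $\kappa$ stays symmetric, and $(h,\kappa)$ changes by a rotation and by \eqref{def}, which preserve $\cD$. The choice of $N^A$ preserves $h_{rA}=0$. The change of $f$ due to \eqref{lift} is symmetric. The Gauss term adds $\delta f_{Ar}=-\delta f_{rA}=-r(*\Lambda)_A=\chi_A[\dot k]$, so \eqref{frame} is preserved. Finally, $\cV$ is invariant by section 3.

Finiteness now follows. Given a point of $\cP_\cV$, multiply the deviation of $(K,E)$ from the flat data by $1-(1-t)\zeta$, for $0\le t\le1$. Take the cut-off $\zeta$ supported so far out that the triad stays invertible. This path lies in $\cP_\cV$, because the conditions on the leading terms are linear. At $t=0$ the fields are flat outside a compact set, so $H_R$ is constant there for large $R$. By \eqref{var},
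\begin{equation}
H_R\big|_{t=1}=H_R\big|_{t=0}+\int_0^1dt\;\Omega_{0,R}(\partial_t,X_\xi)+O(R^{-\epsilon}).
\end{equation}
Both arguments of $\Omega_{0,R}$ are tangent to $\cP_\cV$, so the logarithm in \eqref{log1} is absent. The rest converges uniformly in $t$. Hence $H[\xi]$ exists. The same uniformity along short segments in any tangent direction lets us pass to the limit in \eqref{var}. This gives $\delta H[\xi]=\Omega(\delta,X_\xi)$.

\begin{theorem}\label{three}
For every space $\cV$ of theorem \ref{one}, every $\gamma$ and every $\xi$, the generator $H[\xi]$ is finite and differentiable on all of $\cP_\cV$, on and off the constraint surface. On the constraint surface it equals $\lim Q_R$, which does not depend on $\gamma$.
\end{theorem}

For $T=1$, for $W\in\cY_1$ (a constant shift) and for $\vec Y$, cases 3, 2 and 1 identify these values with the ADM energy, momentum and angular momentum.

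\medskip\noindent
Note: for $\gamma=\pm i$ we complexify the fields and $\cV$, which does not affect the calculations above. The generators can then be made polynomial; compare \cite{C} for strict parity. Indeed, $C_a$ and $\sqrt q\,C$ are now constant multiples of $F^i_{ab}E^b_i$ and $\epsilon_{ijk}F^i_{ab}E^a_jE^b_k$, up to terms proportional to $\cG_i$ and its first derivatives \cite{T,C}. After integrating the latter by parts, $H_R$ consists of the three polynomial constraints, suitably smeared, and a surface term.

Expand the multipliers and the surface integrand in $E-\delta$ and $rA$, which are $O(1/r)$. The term of order $j$ is $O(r^{1-j})$ in lapse and shift, $O(r^{-j})$ in the Gauss multiplier, and $O(R^{2-j})$ in the surface term. Drop the orders $j\ge2$ in the multipliers and $j\ge3$ in the surface term. This changes $H[\xi]$ only by constraints with $N,N^a=O(1/r)$ and $\Lambda=O(1/r^2)$, that is, by a gauge generator. The result is polynomial in $(A,E)$. Its finiteness and differentiability depend only on the region of large $r$, so they persist when $E$ degenerates in the interior.

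\section{The algebra of the generators}

We use the convention $\{F,H\}=X_HF$ and work on the constraint surface. There $X_\xi$ is a hypersurface deformation combined with an internal rotation, so it preserves the constraints. Hence $H[\xi]$ commutes with every generator that vanishes on the constraint surface, and is a Dirac observable. We write $H[b]$, $H[Y]$ and $H[T,W]$ for its parts.

Let us first see which supertranslations are gauge. The charge $H[T,W]=4\oint(T\sigma+W\alpha)$ is the $\omega$-product of $(\sigma,\alpha)$ with the electric pair $(W,-T)$. The space $\cE_c$ is a line in each degree. So the charge vanishes for all $(\sigma,\alpha)\in\cE_c$ exactly when $(W,-T)\in\cE_c$. By \eqref{Ec}, every class modulo these parameters has a unique representative with $T$ even and $W$ odd.

Supertranslations leave $(\sigma,\alpha)$ unchanged. Boosts act by \eqref{de}, and $L_b$ is symmetric. Rotations act on $(q,p)$ by the Lie derivative, and \eqref{Q} is rotation covariant. This gives
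\begin{equation}\label{alg}
\begin{aligned}
\{H[T,W],H[T',W']\}&=0,\\
\{H[T,W],H[b]\}&=H[L_bW,\,bT],\\
\{H[Y],H[T,W]\}&=H[\Lie_YT,\Lie_YW],\\
\{H[Y],H[b]\}&=H[\Lie_Yb],\\
\{H[Y],H[Y']\}&=H\big[[Y,Y']\big].
\end{aligned}
\end{equation}

It remains to treat two boosts. Put $Y_{12}=b_1Db_2-b_2Db_1$ and
\[
F(b_1,b_2):=\{H[b_1],H[b_2]\}-H[Y_{12}].
\]
The Hamiltonian vector field of the bracket is the commutator $[X_2,X_1]$. By the hypersurface deformation algebra \cite{Te}, it acts on $(q,p)$ with
\begin{align*}
N_{12}&=N_1^a\partial_aN_2-N_2^a\partial_aN_1+X_2N_1-X_1N_2,\\
N_{12}^a&=[\vec N_1,\vec N_2]^a+q^{ab}(N_1\partial_bN_2-N_2\partial_bN_1)+X_2N_1^a-X_1N_2^a .
\end{align*}
The last two terms in each line account for the field dependence of \eqref{mult}.

From \eqref{de}, \eqref{dk} and \eqref{lc} we have, to leading order,
\[
X_2(\sigma+\tfrac12k)=b_2(\alpha+D\cdot v)+2v\cdot Db_2 .
\]
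So the bounded part of $N_{12}$ is $2v\cdot Y_{12}-2v\cdot Y_{12}=0$. The growing part of the shift is $\vec Y_{12}$. Its bounded radial part is $n_1b_2-n_2b_1$, which vanishes because $n_j=-b_j(\sigma+\frac12k)$. Its bounded tangential part then vanishes by \eqref{null}, since the commutator preserves $h_{rA}=0$.

Thus the Hamiltonian vector field of $F$ is a deformation with lapse and shift $O(r^{-\epsilon})$, combined with an internal rotation. By \eqref{frame} this rotation is $O(r^{-1-\epsilon})$. At each point of the constraint surface, $\delta F$ is therefore the variation of a smeared constraint. It follows that $F$ is constant along curves in that surface.

Now rotate the data by diffeomorphisms that are rigid rotations at large $r$, and restore the asymptotic triad by a constant internal rotation. This gives curves in the constraint surface of $\cP_\cV$. There $F$ is a limit of rotation covariant surface integrals, so rotating the data has the same effect as rotating $b_1$ and $b_2$. Hence, at each point, $F$ is a rotation invariant antisymmetric bilinear form on $\cY_1\cong\mathbb R^3$. Such a form vanishes, so
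\begin{equation}\label{bb}
\{H[b_1],H[b_2]\}=H[b_1Db_2-b_2Db_1].
\end{equation}

For even $T$ and odd $W$, equations \eqref{alg} and \eqref{bb} are the relations identified in \cite{HT1,Tr} as the BMS algebra. Since $d_1=0$, the parameters $T\in\cY_0$ and $W\in\cY_1$ close with $b$ and $Y$ into the Poincar\'e algebra.

\begin{theorem}\label{four}
On the constraint surface of every $\cP_\cV$, the generators $H[\xi]$ are Dirac observables and obey the BMS algebra without central terms. The algebra does not depend on $c$, $\theta$ or $\gamma$.
\end{theorem}

Accordingly, the necessary conditions of theorem \ref{one} are also sufficient. Every space of asymptotic data that they allow carries a complete set of Poincar\'e and BMS generators in Ashtekar's variables.

\end{document}
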